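\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Elliptic curves in $G/\Gamma$]{On Elliptic Curves in $G/\Gamma$,
division algebras and simple tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/\Gamma$ be the quotient of a connected complex Lie group by a
discrete subgroup. For $G=SL_2(\C)$ we prove that $X$ contains infinitely
many non-isogenous elliptic curves if and only if $\Gamma$ is
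Zariski-dense. If $G$ is simple and $\Gamma$ is a lattice, there are
infinitely many such curves unless $\Gamma$ comes from a division algebra
of odd degree, in which case there are none.

We also determine which compact quotients $X$ contain infinitely many
non-isogenous elliptic curves, and which contain infinitely many
non-isogenous simple tori.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected complex Lie group, $\Gamma$ a discrete subgroup
and $X=G/\Gamma$. We ask when the elliptic curves in $X$ fall into
infinitely many isogeny classes.

Winkelmann \cite{W1} conjectured that they do if $G=SL_2(\C)$ and
$\Gamma$ is cocompact. He deduced this from Schanuel's conjecture, and he
obtained the same conclusion unconditionally whenever
$\Gamma\cap SL_2(\R)$ is Zariski-dense. A proof of Schanuel's conjecture,
with a formalization in Lean, was released by OpenAI in 2026 (\cite{O}).
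Together with \cite{W1} it settles the cocompact case for $SL_2(\C)$.
(For subvarieties of $X$ in general see \cite{HW},\cite{W2}, and for
curves of higher genus see \cite{BDHH},\cite{LM}.)

Here we remove first the restriction on $\Gamma$ and then the
restriction on $G$.

For $G=SL_2(\C)$ we show that {\em there are infinitely many isogeny
classes if and only if $\Gamma$ is Zariski-dense} (thm.~\ref{thm-sl2}).
The group may have infinite covolume and transcendental traces.

For a lattice $\Gamma$ in any complex simple Lie group we show that {\em
there are infinitely many isogeny classes, unless $G$ is locally
isomorphic to $SL_n(\C)$ with $n$ odd and $\Gamma$ comes from a division
algebra of degree $n$. In that case $X$ contains no elliptic curve}
(thm.~\ref{thm-simple}). For a lattice in a semisimple group the number of
isogeny classes is always zero or infinite (cor.~\ref{cor-dich}).

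Finally let $G$ be arbitrary, with radical $R$, and let $X$ be compact.
Then {\em there are infinitely many isogeny classes if and only if
$G/R\Gamma$ contains one elliptic curve}. Moreover, {\em $X$ contains
infinitely many non-isogenous simple compact complex tori if and only if
$G$ is not solvable} (thm.~\ref{thm-par}).

As in \cite{W1}, we construct curves $\C^*/\lambda^\Z$ from eigenvalues
$\lambda$ of elements of $\Gamma$ and distinguish them by transcendence
theory. In higher rank a generic element gives no curve, and the
difficulty is to find enough elements which lie in one-dimensional
algebraic tori. From one such element we construct a quaternion algebra,
and the Hasse--Minkowski theorem then supplies infinitely many others.
For general $G$ a vanishing theorem for $H^1$ allows us to lift tori from
$G/R\Gamma$ to $X$.

Since \cite{O} is very recent, we use it only once, in
prop.~\ref{prop-four}, through the four exponentials conjecture. Three
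assertions depend on that proposition: thm.~\ref{thm-simple}(2),
cor.~\ref{cor-dich} and the ``if'' part of thm.~\ref{thm-par}(2).
Everything else, including Winkelmann's original conjecture, is proved
from classical results.

\section{Isogeny and multiplicative independence}
\subsection{Statement of theorem \ref{thm-rank}}
For $q\in\C^*$ with $|q|\ne1$ let $E_q=\C^*/q^\Z$. We call
$q_1,\ldots,q_n$ {\em multiplicatively independent} if they generate a
free abelian group of rank $n$.

\begin{theorem}\label{thm-rank}
Let $q_1,\ldots,q_n\in\C^*$ be multiplicatively independent, with
$|q_j|\neq 1$, and assume that they lie in a field of transcendence
degree $t$ over $\Q$. If the curves $E_{q_j}$ are all isogenous, then
$n\le 4t+2$.
\end{theorem}

Schanuel's conjecture gives $n\le t+1$ at once. Indeed, the $n+1$ linearly
independent numbers $2\pi i$, $\log q_j$ lie in the field
$\Q(2\pi i,\log q_1)$. A reader who accepts \cite{O} may therefore go on to
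section~\ref{sect-tori}. For algebraic $q_j$, the link between such isogeny
questions and the four exponentials conjecture was studied by Diaz
\cite{Di}.

In this section $|\cdot|$ denotes the maximum norm.

\subsection{A fact from Diophantine approximation}
The following is a weak form of Gelfond's criterion.

\begin{lemma}\label{lem-gelfond}
For $\tau\in\C$ and $n\ge1$ there are $\kappa>0$ and arbitrarily large $H$
with the following property. If $P\in\Z[T]$ has degree $\le n$ and
coefficients bounded by $H$, then $P(\tau)=0$ or
$|P(\tau)|\ge H^{-\kappa}$.
\end{lemma}
\begin{proof}
For algebraic $\tau$ this is Liouville's inequality. Let $\tau$ be
transcendental, and assume that the property fails for $\kappa=2n^2$ and
all large $H$. By factoring we get non-constant irreducible
$P_H\in\Z[T]$ of degree $\le n$, with coefficients $O(H)$ and
$|P_H(\tau)|<H^{-2n}$. The resultant of $P_H$ and $P_{2H}$ is an integer
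of size $O(H^{2n-1}H^{-2n})$, so it vanishes for large $H$. Hence
$P_{2^j}$ is eventually constant up to sign. This polynomial must vanish
at $\tau$, a contradiction.
\end{proof}

\subsection{A fact from elimination theory}
Next we need a version of an inequality of Brownawell \cite{B2}.

\begin{lemma}\label{lem-loj}
Let $\theta\in\C^r$ generate a field of transcendence degree $t$. There is
a constant $C$ with the following property. Let $D\ge1$, and let
$Q_\nu\in\Z[z_1,\ldots,z_r]$ be finitely many polynomials of degree
$\le D$, with coefficients bounded by $e^D$, which have no common zero in
$|z-\theta|\le e^{-D}$. Then
\[
\max_\nu|Q_\nu(\theta)|\ge\exp(-CD^{t+1}).
\]
\end{lemma}
\begin{proof}
Adding a coordinate $0$, we may assume $t<r$. Put $\omega=(1,\theta)$. For
an unmixed homogeneous ideal $I\subset\Q[z_0,\ldots,z_r]$ let $T(I)$ be the
sum of its degree and its logarithmic height, and let $|I|$ be its absolute
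value at $\omega$ in the sense of Nesterenko. Dimensions are projective.
By \cite{NP}, Ch.~3, Prop.~4.7, 4.11 and 4.13, there is a constant
$c=c(r)\ge1$ for which the following holds.
\begin{enumerate}
\item If the primary components of $I$ have radicals $\mathfrak q_i$ and
exponents $k_i$, then $\sum k_iT(\mathfrak q_i)\le cT(I)$ and
$\sum k_i\log|\mathfrak q_i|\le\log|I|+cT(I)$.
\item Let $\p$ be prime of dimension $s\ge0$. Let $Q\notin\p$ be an
integral form of degree $\le D$ with coefficients bounded by $e^D$. If
$s>0$, there is an unmixed $J$ of dimension $s-1$ with $T(J)\le cDT(\p)$
and
\[
\log|J|\le\log\max(|\p|,|Q(\omega)|)+cDT(\p).
\]
If $s=0$, this inequality holds with $1$ in place of $|J|$.
\item Such a prime $\p$ has a zero whose projective distance $\delta$ from
$\omega$ satisfies
$\deg\p\cdot\log\delta\le\frac1{s+1}\log|\p|+cT(\p)$.
\end{enumerate}
Assume that the conclusion fails for a large $C$. We construct primes
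$\p_j$ of dimension $t-j$, for $0\le j\le t$, such that
\[
T(\p_j)\le c_jD^j,\qquad \log|\p_j|\le-\frac C{c_j}D^{t+1-j}T(\p_j),
\]
where the $c_j$ depend only on $\theta$. For $\p_0$ take the ideal of
$\omega$, which has $|\p_0|=0$.

Given $\p_j$, property (3) yields a zero of $\p_j$ in
$|z-\theta|\le e^{-D}$. So the homogenization of some $Q_\nu$ is not in
$\p_j$, and (2) gives
\[
\log|J|\le-\frac C{2c_j}D^{t+1-j}T(\p_j).
\]
If $j<t$, then by (1) some prime associated to $J$ can serve as
$\p_{j+1}$, with $c_{j+1}=4c^2c_j$. If $j=t$, the inequality contradicts
$|J|=1$.
\end{proof}

\subsection{A proposition on exponentials}
The bound below is that of Philippon \cite{P1}, and the method is that of
Brownawell \cite{B1}, with an auxiliary function in several variables as in
\cite{Wa}. We give the proof because we can verify the Diophantine
hypothesis only along a sequence of heights.

\begin{proposition}\label{prop-exp}
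Let $x\in\C^d$, $y\in\C^\ell$, and let $t$ be the transcendence degree of
the field generated by the numbers $\theta_{ij}=e^{x_iy_j}$. Assume that
for some $\kappa$ there are arbitrarily large $H$ such that
\begin{equation}\label{eq-dioph}
|h\cdot x|\ge H^{-\kappa},\qquad |k\cdot y|\ge H^{-\kappa}
\end{equation}
for all non-zero integer vectors $h,k$ of norm $\le H$. Then
$d\ell\le(t+1)(d+\ell)$.
\end{proposition}
\begin{proof}
We use Philippon's zero estimate (\cite{P2}, Th.~2.1) in the following
form, where $c_0=c_0(d)$ is a positive integer. Let
$1\in\Sigma\subset(\C^*)^d$ be finite. Suppose that a non-zero polynomial
of degree $\le L$ in each variable vanishes at all products of $d$ elements
of $\Sigma$. Then there is an algebraic subtorus $T$ of codimension
$s\ge1$ such that $\Sigma$ meets at most $c_0L^s$ cosets of $T$. Moreover,
$T$ is annihilated by $s$ independent characters $h\in\Z^d$ with
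$|h|\le c_0L$. (The last assertion holds because $T$ is a component of the
zero set of polynomials of partial degrees $\le c_0L$. By linear
independence of characters these can be replaced by binomials.)

Assume $d\ell>(t+1)(d+\ell)$. Fix an integer $m\ge1$ and a number $u$ with
\[
(t+1)(d+\ell)<u<\frac{d\ell m}{m+1}.
\]
Take a large $H$ as in the hypothesis and put
\begin{gather*}
N=\lfloor H^{1/(3d+3\ell)}\rfloor,\qquad L=N^\ell,\qquad S=c_0N^d,\\
D=md^2\ell LS,\qquad U=N^u.
\end{gather*}
For a $d\times\ell$ matrix $z$ and $k\in\Z^\ell$ let $z(k)$ be the vector
with entries $\prod_jz_{ij}^{k_j}$.

{\em Step 1. If $|z-\theta|\le e^{-D}$, then no non-zero polynomial of
partial degrees $\le L$ vanishes at all $z(k)$ with
$k\in\{0,\ldots,dS\}^\ell$.}

Consider a relation $z(k)^h=1$ with $0<|h|\le c_0L$ and $0<|k|\le S$.
It implies
\[
(h\cdot x)(k\cdot y)=2\pi ia+O(e^{-D/2})
\]
with an integer $a=O(D)$, and $a\ne0$ by (\ref{eq-dioph}). Two relations
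with the same $h$ give
$(h\cdot x)\big((a'k-ak')\cdot y\big)=O(De^{-D/2})$. As
$|a'k-ak'|\le H$, (\ref{eq-dioph}) forces $k$ and $k'$ to be proportional.
In the same way, two relations with the same $k$ have proportional $h$.

If the claim fails, apply the zero estimate to the set of $z(k)$ with
$k\in\{0,\ldots,S\}^\ell$. If $s\ge2$, different $k$ give different
cosets, so $(S+1)^\ell\le c_0L^d$. This contradicts the choice of $S$. If
$s=1$, the $k$ belonging to one coset lie on a line, so
$(S+1)^{\ell-1}\le c_0L$. This contradicts $d(\ell-1)>\ell$.

{\em Step 2.} Let $P$ be a polynomial in $m$ groups of $d$ variables, with
partial degrees $<L$ and coefficients in $\{0,\pm1\}$. Put
$\rho=dS\sum|y_j|$ and
\[
F_P(w_1,\ldots,w_m)=P(e^{\rho w_1x},\ldots,e^{\rho w_mx}),
\]
where exponentials are taken coordinatewise. For $|w|\le e$ we have
$|F_P|\le e^{O(D)}\le e^U$. Hence the Taylor coefficients of degree $j$ are
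bounded by $e^{U-j}$, and the terms of degree $>4U$ contribute at most
$e^{-2U}$ on $|w|\le1$.

The other $O(U^m)$ coefficients range over a set covered by
$\exp(O(U^{m+1}))$ boxes of diameter $e^{-2U}$. There are $2^{L^{dm}}$
polynomials with coefficients in $\{0,1\}$, and $U^{m+1}=o(L^{dm})$. So two
of them fall into the same box. Their difference $P\ne0$ satisfies
$|F_P|\le e^{-U}$ on $|w|\le1$.

{\em Step 3.} Consider the polynomials $P(z(k_1),\ldots,z(k_m))$ in $z$,
where $k_\nu\in\{0,\ldots,dS\}^\ell$. They have degree $\le D$ and integer
coefficients bounded by $L^{dm}\le e^D$. Their values at $\theta$ are
bounded by $e^{-U}$. Step~1, applied to one group of variables at a time,
shows that they have no common zero in $|z-\theta|\le e^{-D}$.
Lemma~\ref{lem-loj} gives $U\le CD^{t+1}$, which is false for large $N$.
\end{proof}

\subsection{Proof of theorem \ref{thm-rank}}
\begin{proof}
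It suffices to exclude $n=4t+3$. Write $q_j=e^{2\pi i\tau_j}$. Since the
curves are isogenous, $\tau_j=g_j(\tau)$ for one number $\tau$ and
M\"obius transformations $g_j\in GL_2(\Q)$. By changing $\tau$ within its
orbit we arrange that no $g_j$ fixes $\infty$. Then
\[
\tau_j=b_j+c_ju_j,\qquad u_j=\frac1{\tau-r_j}
\]
with $b_j,r_j\in\Q$ and $c_j\in\Q^*$. By multiplicative independence,
$1,u_1,\ldots,u_n$ are linearly independent over $\Q$. In particular the
$r_j$ are distinct, and
\[
u_ju_k=\frac{u_j-u_k}{r_j-r_k}\qquad(j\ne k).
\]
Therefore, for
\[
x=2\pi i\,(1,u_1,\ldots,u_{2t+1}),\qquad y=(1,u_{2t+2},\ldots,u_{4t+3}),
\]
all the numbers $e^{x_iy_j}$ are algebraic over $\Q(q_1,\ldots,q_n)$.

Up to fixed non-zero factors, $h\cdot x$ and $k\cdot y$ are values at
$\tau$ of integral polynomials of degree $\le n$ with coefficients $O(|h|)$
resp.\ $O(|k|)$. So lemma~\ref{lem-gelfond} provides (\ref{eq-dioph}).
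Now prop.~\ref{prop-exp} gives $(2t+2)(2t+3)\le(t+1)(4t+5)$, which is
false.
\end{proof}

\begin{remark}
For $t=0$ the vectors $x$ and $y$ contradict the six exponentials theorem
directly. This case suffices for cocompact subgroups of $SL_2(\C)$.
\end{remark}

\section{Tori and eigenvalues}\label{sect-tori}
A {\em torus} will mean a compact complex torus $A=V/\Lambda$; groups
$(\C^*)^r$ and their forms are called {\em algebraic tori}. A non-zero
torus is {\em simple} if it has no non-zero proper subtorus. The next
lemma is well known (cf.~\cite{HW},\cite{W2}).

\begin{lemma}\label{lem-maps}
The holomorphic maps $A\to G/\Gamma$ are the maps
$v\mapsto g\phi(v)\Gamma$, where $g\in G$ and $\phi:V\to G$ is a
holomorphic homomorphism with $\phi(\Lambda)\subset\Gamma$. The image is a
submanifold isomorphic to the torus $V/\phi^{-1}(\Gamma)$.
\end{lemma}
\begin{proof}
Lift the map to $f:V\to G$. The form $df\cdot f^{-1}$ is holomorphic and
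periodic, hence constant. Thus $f(v+w)=f(v)f(0)^{-1}f(w)$, and we take
$g=f(0)$, $\phi=g^{-1}f$. The image is a compact orbit of $V$.
\end{proof}

We say that a simple torus {\em occurs} in $X$ if $X$ contains a torus
isogenous to it. By the lemma, this means that some isogenous torus has a
non-constant map to $X$. Consequently we may replace $\Gamma$ by a
commensurable group, or divide $G$ by a finite central subgroup, without
changing the tori which occur. A simple torus occurs in a product if and
only if it occurs in a factor. If a homomorphism $G'\to G$ with discrete
kernel maps $\Gamma'$ into $\Gamma$, every simple torus occurring in
$G'/\Gamma'$ occurs in $G/\Gamma$.

If $G$ is linear and $\phi$ is non-constant, then $\phi(\Lambda)$ contains
an element of infinite order, since otherwise $\phi$ would be bounded.

Our source of independent eigenvalues is the work of Prasad and Rapinchuk.

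\begin{lemma}\label{lem-generic}
Let $\Gamma$ be a finitely generated Zariski-dense subgroup of a connected
almost simple algebraic group in $GL_N(\C)$, and let $\Delta\subset\C^*$ be
a subgroup of finite rank. Then there is a regular semisimple
$\gamma\in\Gamma$ of infinite order whose connected centralizer $T$ has the
following property: every element of $\Gamma\cap T$ with all eigenvalues
in $\Delta$ has finite order.
\end{lemma}
\begin{proof}
Choose a finitely generated field $K$ which contains the matrix entries of
$\Gamma$ and a maximal multiplicatively independent subset of $\Delta$. By
\cite{PR}, Thm.~9.6, $\Gamma$ contains a $K$-generic element $\gamma$ of
infinite order. This means that $\gamma$ is regular semisimple and that the
image of the Galois group of $K$, acting on the characters of $T$, contains
the Weyl group. Hence $T$ has no non-trivial $K$-split subtorus.

If $\delta\in\Gamma\cap T$ has its eigenvalues in $\Delta$, some power of
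$\delta$ is diagonalizable over $K$. The identity component of the Zariski
closure of $\delta^\Z$ is then $K$-split, and therefore trivial.
\end{proof}

\section{Discrete subgroups of $SL_2(\C)$}
\begin{theorem}\label{thm-sl2}
Let $\Gamma\subset SL_2(\C)$ be any discrete subgroup. If $\Gamma$ is
Zariski-dense, then $SL_2(\C)/\Gamma$ contains infinitely many pairwise
non-isogenous elliptic curves. Otherwise its elliptic curves form at most
one isogeny class.
\end{theorem}
\begin{proof}
A Zariski-dense group contains a finitely generated Zariski-dense subgroup,
so we may assume that $\Gamma$ is finitely generated. Its eigenvalues then
lie in a field of finite transcendence degree $t$. By
lemma~\ref{lem-generic} they lie in no group of finite rank. So they
include an infinite multiplicatively independent sequence $(\lambda_j)$.

Let $\gamma_j\in\Gamma$ have the eigenvalue $\lambda_j$. Then
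$\gamma_j=\chi_j(\lambda_j)$ for an embedding $\chi_j:\C^*\to SL_2(\C)$.
Discreteness gives $|\lambda_j|\ne1$, and $\chi_j$ shows that
$E_{\lambda_j}$ occurs. By thm.~\ref{thm-rank} each isogeny class contains
at most $4t+2$ of these curves.

If $\Gamma$ is not Zariski-dense, it is an elementary Kleinian group.
After conjugation and passage to finite index, it lies in the group $B$ of
diagonal or of unipotent upper triangular matrices. The variety
$SL_2(\C)/B$ is quasi-affine, so every map to it from an elliptic curve is
constant. Thus every $\phi$ as in lemma~\ref{lem-maps} takes values in $B$,
and only $B/\Gamma$ can occur.
\end{proof}

\section{Lattices in semisimple groups}
\subsection{Arithmetic description}\label{sect-arith}
Let $\Gamma$ be an irreducible lattice in an adjoint complex semisimple
group $S$ of rank at least $2$. Margulis' arithmeticity theorem
(\cite{Ma}, Ch.~IX) provides a number field $k$, an absolutely simple
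adjoint $k$-group $\G$ which is compact at the real places, and a set
$\Phi$ of embeddings $k\to\C$, one for each complex place, such that
\[
S=\prod_{\sigma\in\Phi}\G^\sigma(\C)
\]
and $\Gamma$ is commensurable with $\G(\mathcal O_k)$. We choose $\Phi$ so
that this identification is holomorphic, and we regard $k$ as a subfield of
$\C$ by one element of $\Phi$. We realize $\G$ by the adjoint
representation on its Lie algebra $\g$, and we may assume
$\Gamma=\G(\mathcal O_k)$.

The lattice is cocompact if and only if $\G$ is anisotropic over $k$. In
that case all elements of $\G(k)$ and of $\g$ are semisimple.

\begin{definition}
An element $\gamma\in\Gamma$ is {\em $\lambda$-special}, or simply
{\em special}, if it is semisimple of infinite order and all its
eigenvalues on the Lie algebra of $S$ are integral powers of
$\lambda\in\C^*$.
\end{definition}

For such an element the exponents depend additively on the roots. Hence
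$\gamma=\chi(\lambda)$ for a homomorphism $\chi:\C^*\to S$. It follows that
$|\lambda|\ne1$ and that $E_\lambda$ occurs in $S/\Gamma$.

\subsection{Construction of a quaternion algebra}
\begin{lemma}\label{lem-quat}
Assume that $\G$ is anisotropic, and let $L=k(\sqrt d)$ be a quadratic
extension. Let $\g_+\ne0$ be a commutative subalgebra of $\g\otimes L$
consisting of nilpotent elements, and let $\g_-$ be its Galois conjugate.
Assume that $[[\g_+,\g_-],\g_+]\subset\g_+$.

Then there is a finite set $\Sigma$ of places of $k$ with the following
property. If $d'\in k^*$ and $d'/d$ is a square at every place in $\Sigma$,
there is a non-zero $x\in\g$ such that all eigenvalues of $\ad x$ lie in
$\Z\sqrt{d'}$.
\end{lemma}
\begin{proof}
We denote conjugation over $k$ by a bar. Take $0\ne e\in\g_+$ and put
\[
f=\bar e,\qquad h=[e,f],\qquad e_i=(\ad h)^ie,\qquad f_i=(-\ad h)^if.
\]
Then $\bar h=-h$, $e_i\in\g_+$ and $f_i=\bar e_i\in\g_-$. Since
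$\sqrt d\,h\in\g$, the map $\ad h$ is semisimple.

We first show that $h_{i+j}=[e_i,f_j]$ depends only on $i+j$. (This is an
instance of power-associativity in Jordan pairs, cf.~\cite{Lo}.) Assume it
for $i+j=n$. As $\g_\pm$ are commutative,
\[
[h_n,e]=[[e_n,f],e]=e_{n+1},\qquad [h_n,f]=[[e,f_n],f]=-f_{n+1}.
\]
For $i+j=n$ we also have
\[
[h,h_n]=[e_{i+1},f_j]-[e_i,f_{j+1}].
\]
Adding these $n+1$ equations gives
\[
(n+1)[h,h_n]=[e_{n+1},f]-[e,f_{n+1}]=[h_n,h].
\]
So $[h,h_n]=0$, which completes the induction.

Define $L$-linear maps $E,F,H:L[T]\to\g\otimes L$ by sending $T^i$ to
$e_i$, $f_i$, $h_i$. The formulas above imply
\begin{align*}
[E(P),F(Q)]&=H(PQ),& [H(P),E(Q)]&=E(TPQ),\\
[H(P),H(Q)]&=0,& [H(P),F(Q)]&=-F(TPQ).
\end{align*}
Let $M\in k[T]$ be the minimal polynomial of $\ad h$ as a $k$-linear map.
It is squarefree, and $E$, $F$, $H$ vanish on its multiples.

We have $E(T)=[h,e]\ne0$. Otherwise $e,f,h$ would span a solvable Lie
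algebra. By Lie's theorem the elements $e+f$ and $\sqrt d(e-f)$ of $\g$
would then be nilpotent, hence zero, contradicting $e\ne0$.

Therefore the product of fields $k[T]/(M)$ has a factor $k'$ on which $E$
is non-zero and in which the component $2b$ of $T$ is non-zero. The formula
\[
\psi\begin{pmatrix}P&Q\\Q'&-P\end{pmatrix}=H(P/b)+E(Q)+F(Q'/b)
\]
defines a non-zero homomorphism
$\mathfrak{sl}_2(k'\otimes_kL)\to\g\otimes L$. Consider the matrices
\[
y=\begin{pmatrix}u\sqrt d&v+w\sqrt d\\ b(v-w\sqrt d)&-u\sqrt d\end{pmatrix},
\qquad u,v,w\in k'.
\]
They are the elements of trace zero in the quaternion algebra $(d,b)$ over
$k'$. So they form a simple Lie algebra $\mathfrak b$ over $k$, whose
$L$-span is the domain of $\psi$. Thus $\psi$ is injective on
$\mathfrak b$. From $\bar e_i=f_i$ and $\bar h_i=-h_i$ we get
$\psi(\mathfrak b)\subset\g$.

The square of $y$ is the scalar $q=du^2+bv^2-bdw^2$. This ternary form is
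anisotropic at only finitely many places of $k'$. Let $\Sigma$ consist of
the places of $k$ below them. Since $q$ represents $d$, it represents any
$d'$ as in the statement over every completion of $k'$. By the
Hasse--Minkowski theorem there is $y\in\mathfrak b$ with $y^2=d'$.

Over an algebraic closure of $k$, the algebra $\mathfrak b$ is a sum of
copies of $\mathfrak{sl}_2$, and each component of $y/\sqrt{d'}$ is
conjugate to $\mathrm{diag}(1,-1)$. Such an element has integral
eigenvalues in every finite-dimensional representation. We take
$x=\psi(y)$.
\end{proof}

\subsection{From one curve to infinitely many}
\begin{proposition}\label{prop-many}
If $\G$ is isotropic over $k$, or if $\Gamma$ contains a special element,
then infinitely many non-isogenous elliptic curves occur in $S/\Gamma$.
In both cases $\G$ is isotropic over a quadratic extension of $k$.
\end{proposition}
\begin{proof}
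If $\G$ is isotropic, there is a non-trivial $k$-homomorphism
$\iota:SL_2\to\G$. The homomorphism
$(\iota^\sigma)_{\sigma\in\Phi}:SL_2(\C)\to S$ maps a subgroup of finite
index in $SL_2(\Z)$ into $\Gamma$, and thm.~\ref{thm-sl2} applies.

Now let $\G$ be anisotropic and let $\gamma$ be $\lambda$-special. The
number $\lambda$ is algebraic and not a root of unity. For
$\sigma\in\Phi$, the eigenvalues of $\gamma^\sigma$ form a subset of
$\lambda^\Z$ which is stable under inversion. Let $\lambda^{\pm m_\sigma}$,
with $m_\sigma>0$, be its extreme elements, and put
$\mu=\lambda^{m_{\rm id}}$.

Let $\tilde\sigma$ be an automorphism of $\overline\Q$ extending $\sigma$.
It maps the eigenvalues of $\gamma$ to those of $\gamma^\sigma$, and it
induces an isomorphism of the infinite cyclic groups which they generate.
Hence $\tilde\sigma(\mu)=\lambda^{\pm m_\sigma}$. Conjugate numbers have
the same Weil height, so $m_\sigma=m_{\rm id}$. Thus every such
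$\tilde\sigma$ fixes $\mu+\mu^{-1}$. This shows that
\[
k_0=\Q(\mu+\mu^{-1})
\]
is a subfield of $k$ on which every $\sigma\in\Phi$ is the identity.

Put $d=(\mu-\mu^{-1})^2\in k_0$. If $k_0\subset\R$, then $d>0$, because
$|\mu|\ne1$. Let $L=k(\mu)=k(\sqrt d)$, and let
$\g_\pm\subset\g\otimes L$ be the eigenspaces of $\gamma$ for
$\mu^{\pm1}$. They consist of nilpotent elements. Hence $\G$ is isotropic
over $L$, and $L\ne k$. They are commutative, since $\mu^{\pm2}$ are not
eigenvalues. So lemma~\ref{lem-quat} applies.

By Dirichlet's theorem, infinitely many prime numbers $p$ are unramified
in $L$ and are squares at all places in $\Sigma$. For each of them the
lemma gives an element $x\in\g$ belonging to $d'=pd$. Then $x/\sqrt{pd}$ is
the derivative of a non-trivial cocharacter $\chi$ of $\G$ over
$k(\sqrt{pd})$, whose Galois conjugate is $\chi^{-1}$.

The archimedean place of $k_0$ given by $k_0\subset\C$ splits in
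$k_0(\sqrt{pd})$. By the unit theorem this field contains a unit
$\varepsilon_p$ of infinite order and of norm $1$ over $k_0$. The element
$\chi(\varepsilon_p)$ is Galois invariant, so it lies in $\G(k)$. Its
eigenvalues are units, so some power of it lies in $\Gamma$. Every
$\tilde\sigma$ fixes $k_0$ and therefore maps $\varepsilon_p$ to
$\varepsilon_p^{\pm1}$. Hence this power is $\varepsilon_p$-special, and
$E_{\varepsilon_p}$ occurs.

For each $p$ there is an automorphism over $L$ which changes the sign of
$\sqrt p$ and fixes the square roots of the other chosen primes. It inverts
$\varepsilon_p$ and fixes the other units. So the $\varepsilon_p$ are
multiplicatively independent, and thm.~\ref{thm-rank} finishes the proof.
\end{proof}

For the converse we need the {\em four exponentials conjecture}, a
consequence of Schanuel's conjecture and thus of \cite{O}: if $(x_1,x_2)$
and $(y_1,y_2)$ are $\Q$-linearly independent pairs of complex numbers,
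then some $e^{x_iy_j}$ is transcendental.

\begin{proposition}\label{prop-four}
If $\G$ is anisotropic and $S/\Gamma$ contains an elliptic curve, then
$\Gamma$ contains a special element.
\end{proposition}
\begin{proof}
Let the curve be $\C/\Lambda$, and let $\phi(z)=\exp(z\xi)$ be as in
lemma~\ref{lem-maps}. If $x$ is an eigenvalue of $\ad\xi$, then
$e^{x\omega}$ is algebraic for all $\omega\in\Lambda$. By the four
exponentials statement, all these eigenvalues lie in one cyclic group
$\Z x_0$. Choose $\omega\in\Lambda$ such that $\phi(\omega)$ has infinite
order. This element is semisimple, hence $e^{x_0\omega}$-special.
\end{proof}

\begin{corollary}\label{cor-dich}
Let $\Gamma$ be a lattice in a connected complex semisimple Lie group $G$.
If $G/\Gamma$ contains one elliptic curve, it contains infinitely many
pairwise non-isogenous ones.
\end{corollary}
\begin{proof}
Up to commensurability $\Gamma$ is a product of irreducible lattices, so we
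may assume it irreducible. In rank one use Borel's density theorem and
thm.~\ref{thm-sl2}. In higher rank use prop.~\ref{prop-many} and
\ref{prop-four}.
\end{proof}

\subsection{The case where $G$ is simple}
If $\G$ has type $A_{n-1}$ with $n\ge3$, it is the adjoint group of
$SL_1(B)$ or of $SU(B,*)$. Here $B$ is a central simple algebra of degree
$n$ over a field $l$. In the first case $l=k$. In the second case $l/k$ is
quadratic and $*$ is an involution of the second kind.

We say that $\Gamma$ is of {\em odd division type} if $n$ is odd and $B$ is
a division algebra. Such lattices are cocompact. They exist in $SL_n(\C)$
for every odd $n\ge3$, as one sees by taking $l=k=\Q(i)$.

\begin{theorem}\label{thm-simple}
Let $\Gamma$ be a lattice in a connected complex simple Lie group $G$.
\begin{enumerate}
\item If $\Gamma$ is not of odd division type, then $G/\Gamma$ contains
infinitely many pairwise non-isogenous elliptic curves.
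\item If $\Gamma$ is of odd division type, then $G/\Gamma$ contains no
elliptic curve.
\end{enumerate}
\end{theorem}
\begin{proof}
By thm.~\ref{thm-sl2} and prop.~\ref{prop-many} we may assume that the rank
is at least $2$ and that $\G$ is anisotropic. Now $\Phi$ has a single
element.

We claim that {\em $\Gamma$ contains a special element if $\G$ is isotropic
over a quadratic extension $L$ of $k$.} Let $P$ be a proper parabolic
subgroup over $L$. The group $P\cap\bar P$ is defined over $k$, so its
unipotent radical is trivial. Hence $P$ and $\bar P$ are opposite, and
$P\cap\bar P$ is a Levi subgroup of $P$. Its maximal $L$-split central
algebraic torus is non-trivial, defined over $k$, and anisotropic over $k$.
So any non-trivial cocharacter $\chi$ of it satisfies $\bar\chi=\chi^{-1}$.
Since $k$ has a complex place, $L$ has a unit $\varepsilon$ of infinite
order and of relative norm $1$. As before, a power of $\chi(\varepsilon)$
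is a special element of $\Gamma$.

For (1) it remains to find $L$. We use two theorems of Harder on semisimple
groups over number fields (\cite{Ha}; see also \cite{PlR}, Ch.~6). First,
an anisotropic absolutely simple group over a totally imaginary field has
type $A$. Second, the variety of parabolic subgroups of a given
Galois-stable type has a rational point if it has one over every
completion.

If $\G$ is not of type $A$, the first theorem allows us to take any totally
imaginary quadratic extension. If $\G$ has type $A_{n-1}$ and $B$ is not a
division algebra, then $\G$ is isotropic over $l$.

Suppose that $n$ is even. Let $\mathcal P$ be the variety of maximal
parabolic subgroups belonging to the middle vertex of the Dynkin diagram.
For almost all places $v$ the group is quasi-split over $k_v$, and then
$\mathcal P(k_v)\ne\emptyset$. At each remaining place, $\mathcal P$ has a
point over some quadratic extension of $k_v$:
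\begin{itemize}
\item At a real place take $\C$.
\item At a finite place where $\G$ is of outer type take $l\otimes k_v$,
which splits $\G$.
\item At a finite place where $\G$ is of inner type take any quadratic
extension. It doubles the local invariant of the algebra, so that the index
divides $n/2$.
\end{itemize}
By weak approximation there is a quadratic extension $L/k$ with these
completions. The second theorem gives $\mathcal P(L)\neq\emptyset$. This
proves (1).

Finally, a division algebra of odd degree stays a division algebra under
quadratic extensions of its center. So in case (2) the group $\G$ is
anisotropic over $lL$, and hence over $L$, for every quadratic extension
$L/k$. By prop.~\ref{prop-many} there is no special element, and by
prop.~\ref{prop-four} there is no elliptic curve.
\end{proof}

\section{Compact parallelizable manifolds}
In this section $\Gamma$ is cocompact. Passing to the universal cover, we
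may assume that $G$ is simply connected. Let $R$ be the radical.

We recall some facts from \cite{R}, Ch.~II, III and VIII. Since $G/R$ has
no compact factors, $\Gamma\cap R$ is cocompact in $R$, and the image of
$\Gamma$ in $G/R$ is a cocompact lattice. If $R\neq1$, the center $V$ of
the nilradical is a non-trivial normal vector subgroup, and $\Gamma\cap V$
is cocompact in $V$.

\begin{theorem}\label{thm-par}
Let $X=G/\Gamma$ be the quotient of a connected complex Lie group with
radical $R$ by a discrete cocompact subgroup.
\begin{enumerate}
\item $X$ contains infinitely many pairwise non-isogenous simple tori if
and only if $G$ is not solvable.
\item $X$ contains infinitely many pairwise non-isogenous elliptic curves
if and only if $G/R\Gamma$ contains an elliptic curve.
\end{enumerate}
\end{theorem}

\subsection{Simple tori in the semisimple case}
\begin{lemma}\label{lem-forms}
Let $\Lambda$ be a subgroup of $\C^r$ which spans $\C^r$ over $\R$. The
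complex linear forms $\xi$ with $e^{\xi(\Lambda)}\subset\overline\Q$ form a
$\Q$-vector space of dimension at most $2r$.
\end{lemma}
\begin{proof}
We use the theorem of Waldschmidt and Masser (\cite{Wa}, see also
\cite{Da}). It says that an $m\times n$ matrix of logarithms of algebraic
numbers of rank $<mn/(m+n)$ acquires, after invertible rational row and
column operations, a zero block of size $m'\times n'$ with $m'/m+n'/n>1$.

We argue by induction on $r$, the case $r=0$ being trivial. Suppose that
there are $m>2r$ independent forms. Evaluate them on $n=2r$ elements of
$\Lambda$ which form a real basis. The resulting matrix has rank
$\le r<mn/(m+n)$. So $m'$ independent forms vanish on $n'\ge1$ vectors
which are independent over $\R$. The complex span $W$ of these vectors has
dimension $\ge n'/2$. The induction hypothesis for $\C^r/W$ gives
$m'\le n-n'$, and therefore $m'/m+n'/n\le1$, a contradiction.
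\end{proof}

\begin{proposition}\label{prop-tori}
Let $S$ and $\Gamma$ be as in \S\ref{sect-arith}, with $\Gamma$ cocompact.
Then infinitely many non-isogenous simple tori occur in $S/\Gamma$.
\end{proposition}
\begin{proof}
For a torus $A=\C^r/\Lambda$ let $\Delta_A$ be the group generated by the
sets $e^{\xi(\Lambda)}$, with $\xi$ as in lemma~\ref{lem-forms}. It has
finite rank and depends only on the isogeny class of $A$. If the
proposition fails, one group $\Delta$ of finite rank contains $\Delta_A$
for all simple tori $A$ which occur.

Apply lemma~\ref{lem-generic} to $\Gamma\subset\G(\C)$ and $\Delta$. The
resulting element $\gamma$ is regular in every factor of $S$, so its
connected centralizer $C$ in $S$ is an algebraic torus. Centralizers of
elements of a cocompact lattice have compact orbits. Hence
$C/(C\cap\Gamma)$ is a torus. Choose a simple subtorus $A=\C^r/\Lambda$,
with corresponding homomorphism $\phi:\C^r\to C$.

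The eigenvalues of $\Ad\phi(v)$ have the form $e^{\xi(v)}$ with linear
forms $\xi$, and they are algebraic for $v\in\Lambda$. So the elements of
$\phi(\Lambda)$ have their eigenvalues in $\Delta$. By the choice of
$\gamma$ they all have finite order. This is impossible, since $\phi$ is
non-constant.
\end{proof}

\subsection{Lifting to a Levi subgroup}
We write $\Gamma^{(n)}$ for the terms of the derived series. By Borel's
density theorem, the derived groups of a lattice in a complex semisimple
group are all Zariski-dense.

\begin{proposition}\label{prop-levi}
There are a Levi subgroup $S\subset G$ and a closed connected complex
subgroup $Z\subset R$ centralizing $S$, such that $\Gamma\cap(S\times Z)$
is cocompact in $S\times Z$.
\end{proposition}
\begin{proof}
We use induction on $\dim R$. If $R\ne1$, apply the induction hypothesis to
$G/V$, and replace $G$ by the preimage of the subgroup so obtained. We may
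thus assume that $[\mathfrak s,\mathfrak r]\subset\mathfrak v$ for a Levi
subgroup $S$, where $V$ is a normal vector subgroup in which $\Gamma\cap V$
is cocompact.

Let $\mathfrak z$ be the centralizer of $\mathfrak s$ in $\mathfrak r$, and
let $\mathfrak w=[\mathfrak s,\mathfrak r]=[\mathfrak s,\mathfrak v]$. Then
$\mathfrak w$ is a commutative ideal and
$\mathfrak r=\mathfrak z\oplus\mathfrak w$. Hence
\[
G=(S\times Z)\ltimes W,\qquad W^S=0.
\]
For large $n$ the group $\Gamma^{(n)}$ lies in $SW$, and it acts on $V$
through a Zariski-dense subgroup of $S$. So $W$ is the sum of the spaces
$(\gamma-1)V$ with $\gamma\in\Gamma^{(n)}$. These are spanned over $\R$ by
elements of $\Gamma$. Thus $F=W/(W\cap\Gamma)$ is compact, and the image
$\bar\Gamma$ of $\Gamma$ in $S\times Z$ is a cocompact lattice.

We claim that $H^1(\bar\Gamma,W)=0$. The groups
$\Gamma_Z=\bar\Gamma\cap Z$ and $\Gamma_S=\bar\Gamma/\Gamma_Z$ are
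cocompact lattices in $Z$ and $S$. Consider the exact sequence
\[
H^1(\Gamma_S,W^{\Gamma_Z})\longrightarrow H^1(\bar\Gamma,W)
\longrightarrow H^1(\Gamma_Z,W)^{\bar\Gamma}.
\]
Holomorphic functions on $Z/\Gamma_Z$ are constant, so $W^{\Gamma_Z}=W^Z$.
This is a holomorphic $S$-module without invariants. For such modules the
first cohomology of a cocompact lattice in $S$ is zero, by Raghunathan's
vanishing theorem (see \cite{BW}, Ch.~VII, \S6). So the left term vanishes.

Next, $S$ commutes with the finitely generated group $\Gamma_Z$. Hence
$H^1(\Gamma_Z,W)$ is, as an $S$-module, a subquotient of a finite power of
$W$. It has no invariants under $S$, and therefore none under the
Zariski-dense subgroup $\bar\Gamma^{(n)}\subset S$. So the right term
vanishes too.

Write $\gamma\in\Gamma$ as $w_\gamma\bar\gamma$ with $w_\gamma\in W$. The
classes of the $w_\gamma$ define a cocycle $c:\bar\Gamma\to F$. Since
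$\bar\Gamma$ is finitely generated, the $F$-valued cocycles form a compact
Lie group. Its Lie algebra is the space of $W$-valued cocycles, so by the
claim its identity component consists of coboundaries. Hence $Nc$ is a
coboundary for some $N\ge1$.

Conjugating $S\times Z$ by elements of $W$ changes $c$ by arbitrary
coboundaries. As $F$ is divisible, we may thus assume $Nc=0$. Then $c$
takes finitely many values, so it vanishes on a subgroup of finite index in
$\bar\Gamma$. This subgroup is contained in $\Gamma\cap(S\times Z)$.
\end{proof}

\subsection{Proof of theorem \ref{thm-par}}
\begin{proof}
Let $G\ne1$ be solvable. We show by induction on $\dim G$ that only
finitely many isogeny classes of simple tori occur. A simple torus in $X$
either occurs in $G/V\Gamma$ or lies in a fiber of $X\to G/V\Gamma$. The
fibers are isomorphic to the torus $V/(V\cap\Gamma)$. A simple subtorus of
it is isogenous to one of the finitely many quotients of a fixed maximal
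chain of subtori. This proves the ``only if'' part of (1).

If $G/R\Gamma$ contains no elliptic curve, then by lemma~\ref{lem-maps}
every elliptic curve in $X$ lies in a fiber of $X\to G/R\Gamma$. These
fibers are isomorphic to $R/(R\cap\Gamma)$. So the solvable case gives the
``only if'' part of (2).

Now let $G$ be non-solvable, and choose $S\times Z$ as in
prop.~\ref{prop-levi}. Let $\Gamma'$ be the projection of
$\Gamma\cap(S\times Z)$ to $S$. It is a cocompact lattice, and $S/\Gamma'$
is a finite cover of $G/R\Gamma$. Since $Z$ is solvable,
$\Gamma'^{(n)}\subset\Gamma$ for large $n$.

Write $S=\prod S_i$ such that each $\Gamma_i=\Gamma'\cap S_i$ is an
irreducible cocompact lattice. Every simple torus occurring in
$S_i/\Gamma_i^{(n)}$ occurs in $X$.

If some $S_i$ is $SL_2(\C)$, we apply thm.~\ref{thm-sl2} to the
Zariski-dense group $\Gamma_i^{(n)}$, which need not be a lattice. We
obtain infinitely many non-isogenous elliptic curves in $X$, as required in
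both (1) and (2).

Otherwise all $S_i$ have rank at least $2$. By Margulis' normal subgroup
theorem (\cite{Ma}, Ch.~IV), the infinite normal subgroup $\Gamma_i^{(n)}$
has finite index in $\Gamma_i$. Hence every simple torus occurring in
$G/R\Gamma$ occurs in $X$. Now (1) follows from prop.~\ref{prop-tori}, and
(2) follows from cor.~\ref{cor-dich}.
\end{proof}

\end{document}
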